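# The order of the antipode is not a gauge invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a 144-dimensional Hopf algebra with antipode of order 4 that has a Drinfeld twist with antipode of order 12. We prove that $\operatorname{Tr}(S^n)$ is a gauge invariant of finite-dimensional Hopf algebras if and only if $|n|\le2$. For all $m,r\ge2$ we construct a Hopf algebra $H$ with $\operatorname{Tr}(S^{2m})=\frac1r\dim H$. These results give negative answers to questions of Etingof, of Negron and Ng, and of Shimizu.

## 1. Introduction

All Hopf algebras are finite-dimensional. The base field $k$ is algebraically closed of characteristic zero unless stated otherwise. The antipode $S$ has finite order [R1], and we write
$$o(H)=\operatorname{ord}(S_H^2).$$

Hopf algebras $H$ and $K$ are *gauge equivalent* if $H\text{-mod}$ and $K\text{-mod}$ are equivalent tensor categories. Equivalently, $K$ is isomorphic to a Drinfeld twist $H^J$ of $H$ (see [NN, §2.1]). A *gauge invariant* is a quantity that agrees on gauge equivalent Hopf algebras.

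**Question 1** (Negron–Ng [NN, Question 1.1 and §1]). Are the traces $\operatorname{Tr}(S^n)$ gauge invariants? Is $o(H)$ a gauge invariant?

**Question 2** (Etingof, 2002; see [RS, p. 186] and [NN, §1]). Is $\operatorname{Tr}(S^{2m})=0$ whenever $S^{2m}\ne\mathrm{id}$?

**Question 3** (Shimizu [Sh, Question 5.12]). Does every tensor equivalence $H\text{-mod}\to K\text{-mod}$ preserve the regular object of the pivotal cover?

### Previous results

- Larson and Radford [LR] proved that $S^2=\mathrm{id}$ if $H$ is semisimple, and that $\operatorname{Tr}(S^2)=0$ otherwise. So $\operatorname{Tr}(S^2)$ is a gauge invariant, and Question 2 has a positive answer for $m=1$.
- Kashina, Montgomery and Ng [KMN] proved that $\operatorname{Tr}(S)$ is a gauge invariant.
- Etingof and Gelaki [EG] proved that $o(H)$ divides a gauge invariant, the quasi-exponent.
- Radford and Schneider [RS] answered Question 2 positively for pointed Hopf algebras and their duals.
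- Shimizu [Sh] answered Question 3 positively in the semisimple case.
- Negron and Ng [NN] answered Questions 1 and 3 positively when $H$ has the Chevalley property, meaning that its Jacobson radical is a Hopf ideal. Negron [Ne] did the same for the Belavin–Drinfeld twists of small quantum groups.

To our knowledge, all three questions were open in general.

### New results

All three questions have negative answers.

**Theorem A.** For each $\ell\ge2$ there are a pointed Hopf algebra $A$ of dimension $16\ell^2$ and a twist $J$ such that $A^J$ is pointed and
$$o(A)=2,\qquad o(A^J)=\operatorname{lcm}(2,\ell).$$

In particular, the Chevalley property in the Negron–Ng theorem cannot be replaced by its dual.

**Theorem B.** Let $m,r\ge2$, and let $M$ be a positive multiple of $m$. There are a Hopf algebra $W$ and a twist $J$ with $o(W)=m$ and $o(W^J)=M$ such that, for all $j\in\mathbb Z$,
$$\operatorname{Tr}(S_{W^J}^{2j})=\begin{cases}\dim W&\text{if }M\mid j,\\ \frac1r\dim W&\text{if }m\mid j\text{ and }M\nmid j,\\ 0&\text{if }m\nmid j.\end{cases}$$

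Taking $M>m$ and $j=m$ shows that Question 2 has a negative answer for every $m\ge2$.

**Theorem C.** For $n\in\mathbb Z$, the trace $\operatorname{Tr}(S^n)$ is a gauge invariant if and only if $|n|\le2$. For $f\in k[X]$, the trace $\operatorname{Tr}f(S)$ is a gauge invariant if and only if $\deg f\le2$.

**Theorem D.**

1. Question 3 has a negative answer.
2. Any finite set of positive integers with a common divisor greater than 1 occurs among the values of $o$ on a single gauge equivalence class. The Hopf algebras can be chosen to be Drinfeld doubles with braided equivalent module categories.
3. There are gauge equivalent Hopf algebras with $o(H)=3$ and $o(K)=4$.
4. Over any field of characteristic $p>0$, and for any $M\ge1$, some Hopf algebra $W$ with $S^2=\mathrm{id}$ has a twist with $o(W^J)=M$.

### Method

Our method resembles an idea that Chen and Zhang [CZ] apply to Brauer groups. A cocycle deformation or twist preserves the Yetter–Drinfeld category, but it can act nontrivially on that category even when it returns the same Hopf algebra [CZ, Theorems 2.3 and 2.8, Example 2.12].

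We use twists $J$ of a Hopf algebra $D$ with $D^J\cong D$. They change $S^{2o(D)}$ by conjugation by a nontrivial *central* grouplike element, so the change cannot be seen in $D$. We then embed $D$ in a Hopf algebra in which this element is no longer central.

The grouplike element in question already appears in the proof of [EG, Theorem 3.3]. The example in Section 3 is modelled on the odd reflection twist of quantum $\mathfrak{sl}(2|1)$, due to Khoroshkin and Tolstoy [KT].

## 2. Preliminaries

In this section the field is arbitrary. A *twist* for $H$ is an invertible element $J=\sum J^1\otimes J^2\in H\otimes H$ with $(\varepsilon\otimes\mathrm{id})J=(\mathrm{id}\otimes\varepsilon)J=1$ and
$$(J\otimes1)(\Delta\otimes\mathrm{id})(J)=(1\otimes J)(\mathrm{id}\otimes\Delta)(J).\tag{1}$$
The Hopf algebra $H^J$ is the algebra $H$ with coproduct $\Delta^J=J\Delta(\cdot)J^{-1}$. Put
$$U=\sum J^1S(J^2),\qquad \gamma_J=U\,S(U)^{-1}.$$
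The antipode of $H^J$ satisfies
$$S_J(h)=US(h)U^{-1},\qquad S_J^2(h)=\gamma_JS^2(h)\gamma_J^{-1};\tag{2}$$
see [NN, §2.1]. A twist for a Hopf subalgebra of $H$ is a twist for $H$, with the same $U$ and $\gamma_J$.

If $(D,R)$ is quasitriangular, its Drinfeld element is $u=\sum S(R^2)R^1$. Recall that $(S\otimes S)R=R$, that $S^2(u)=u$, and that $uS(u)^{-1}$ is grouplike [Dr].

**Lemma 2.1.** The element $R$ is a twist for $D$, with $D^R=D^{\mathrm{cop}}$ and $\gamma_R=S(u)u^{-1}$. The element $R_{21}$ is a twist for $D^{\mathrm{cop}}$, with $(D^{\mathrm{cop}})^{R_{21}}=D$ and $\gamma_{R_{21}}=\gamma_R^{-1}$.

*Proof.* For $J=R$, equation (1) is the Yang–Baxter equation, and $\Delta^R=\Delta^{\mathrm{cop}}$. We have $U=\sum R^1S(R^2)=S(u)$, so $S(U)=u$.

The pair $(D^{\mathrm{cop}},R_{21})$ is quasitriangular with antipode $S^{-1}$. For this pair $U=\sum R^2S^{-1}(R^1)=u$, so $\gamma_{R_{21}}=uS(u)^{-1}$. ∎

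We use three standard facts about the Drinfeld double $D(B)$, with its canonical $R$-matrix.

**(D1)** [Mo, Chapter 10] The double contains $B^{*\mathrm{cop}}$ and $B$ as Hopf subalgebras, and multiplication $B^*\otimes B\to D(B)$ is bijective. For $f\in B^*$, $b\in B$ and a grouplike $c\in B$,
$$S^2(fb)=(f\circ S_B^{-2})\,S_B^2(b),\qquad cfc^{-1}=f(c^{-1}(\cdot)c).$$
In particular, $o(D(B))=o(B)$.

**(D2)** [Dr, R2, KR] Let $\Lambda\in B$ be a nonzero left integral and $\lambda\in B^*$ a nonzero right integral. Define the distinguished grouplike elements $\alpha\in B^*$ and $g\in B$ by
$$\Lambda b=\alpha(b)\Lambda,\qquad(\mathrm{id}\otimes\lambda)\Delta(b)=\lambda(b)g.$$
Then $uS(u)^{-1}=\alpha^{\pm1}g^{\pm1}$ in $D(B)$, where the signs depend only on conventions. By (D1), this element has order $\operatorname{lcm}(\operatorname{ord}\alpha,\operatorname{ord}g)$.

**(D3)** [Mo, Chapter 10] The braided category $D(B)\text{-mod}$ is the category of finite-dimensional Yetter–Drinfeld $B$-modules.

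## 3. An explicit example: proof of Theorem A

Let $q$ be a primitive $\ell$-th root of unity, where $\ell\ge2$. Let $A$ be the algebra with generators $s,t,x,y,z$ and the following relations, in which $w=xz+zx$:
$$s^2=t^\ell=1,\qquad st=ts,\qquad sx=-xs,\quad sy=-ys,\quad sz=-zs,$$
$$tx=xt,\qquad ty=yt,\qquad tz=qzt,$$
$$x^2=y^2=z^2=0,\qquad xy+yx=1-t,\qquad yz+zy=0,\qquad w^\ell=0.$$
The relations other than $y^2=0$ and $w^\ell=0$ imply that $w$ commutes with $s,x,z$, and that
$$tw=qwt,\qquad yw-wy=(1-t)z-z(1-t)=(1-q)zt.\tag{3}$$

**Lemma 3.1.** Let $G=\langle s\rangle\times\langle t\rangle\cong\mathbb Z/2\times\mathbb Z/\ell$. The elements
$$w^jx^az^b\,g\,y^c\qquad(0\le j<\ell,\ \ a,b,c\in\{0,1\},\ \ g\in G)$$
form a basis of $A$. Hence $\dim A=16\ell^2$.

*Proof.* The alternating words form a basis of $A_0=k\langle x,z\rangle/(x^2,z^2)$. For $j\ge1$ we have $w^j=(xz)^j+(zx)^j$. For $j\ge0$ we have
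$$w^jx=(xz)^jx,\qquad w^jz=(zx)^jz,\qquad w^jxz=(xz)^{j+1}.$$
So the elements $w^jx^az^b$ with $j\ge0$ form a basis of $A_0$.

Let $A_1=A_0\rtimes G$, with the action given by the relations above. Let $\sigma$ be the automorphism of $A_1$ that fixes $t$ and negates $s,x,z$. Set
$$\delta(x)=1-t,\qquad\delta(s)=\delta(t)=\delta(z)=0,$$
and extend by $\delta(ab)=\sigma(a)\delta(b)+\delta(a)b$. Only the relations involving $x$ need to be checked:
$$\delta(x^2)=[1-t,x]=0,\quad \delta(sx+xs)=[1-t,s]=0,\quad\delta(tx-xt)=[t,1-t]=0.$$
So the Ore extension $A_2=A_1[y;\sigma,\delta]$ exists. It has the basis $w^jx^az^bgy^c$ with $j,c\ge0$, and $A=A_2/(y^2,w^\ell)$.

The element $y^2$ commutes with $s,t,z$, and $[y^2,x]=[y,1-t]=0$. The element $w^\ell$ commutes with $s,t,x,z$, and (3) gives
$$[y,w^\ell]=(1-q)(1+q+\dots+q^{\ell-1})w^{\ell-1}zt=0.$$
Thus $y^2$ and $w^\ell$ are central, and $A_2$ is free over $k[y^2,w^\ell]$ on the stated elements. ∎

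**Lemma 3.2.** The algebra $A$ is a pointed Hopf algebra, with $s,t$ grouplike and
$$\Delta(x)=x\otimes t+s\otimes x,\quad\Delta(y)=y\otimes1+s\otimes y,\quad\Delta(z)=z\otimes1+s\otimes z.$$
The map $S^2$ is conjugation by $s$.

*Proof.* The first two lines of relations are clearly preserved by $\Delta$. Since $s$ anticommutes with $x,y,z$, the cross terms cancel in the following expressions:
$$\Delta(x)^2=\Delta(y)^2=\Delta(z)^2=\Delta(y)\Delta(z)+\Delta(z)\Delta(y)=0,$$
$$\Delta(x)\Delta(y)+\Delta(y)\Delta(x)=(1-t)\otimes t+1\otimes(1-t)=1\otimes1-t\otimes t.$$
Next,
$$\Delta(w)=1\otimes w+(q-1)\,xs\otimes zt+w\otimes t.\tag{4}$$
Call the three summands $X,Y,Z$. They satisfy $YX=qXY$, $ZX=qXZ$, $ZY=qYZ$ and $Y^2=0$. Applying the $q$-binomial theorem twice gives $\Delta(w)^\ell=X^\ell+Y^\ell+Z^\ell=0$.

So $A$ is a bialgebra, with counit vanishing on $x,y,z$. It is generated by a group of grouplike elements and by skew-primitive elements, so it is a pointed Hopf algebra [Mo, Lemmas 5.5.1 and 5.2.10]. Its antipode satisfies
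$$S(x)=-sxt^{-1},\qquad S(y)=-sy,\qquad S(z)=-sz.$$
Hence $S^2$ fixes $s,t$ and negates $x,y,z$. ∎

*Proof of Theorem A.* Put $e=xs$. Then
$$e^2=0,\qquad\Delta(e)=e\otimes st+1\otimes e,\qquad st+ye=s+ey.\tag{5}$$
Define
$$J=1\otimes1+e\otimes y.$$
Its inverse is $1\otimes1-e\otimes y$. The two sides of (1) are
$$1\otimes1\otimes1+e\otimes y\otimes1+1\otimes e\otimes y+e\otimes(st+ye)\otimes y,$$
$$1\otimes1\otimes1+e\otimes y\otimes1+1\otimes e\otimes y+e\otimes(s+ey)\otimes y.$$
They agree by (5), so $J$ is a twist.

We have $U=1+eS(y)=1-xy$, and
$$S(U)=1-S(y)S(x)=1+yxt^{-1}=(1-xy)t^{-1}.$$
Since $t$ commutes with $U$, this gives
$$\gamma_J=t.$$
By (2), $S_J^2$ is conjugation by $st$. It fixes $s,t$ and acts on the other generators by
$$x\mapsto-x,\qquad y\mapsto-y,\qquad z\mapsto-qz.$$
Therefore $o(A)=2$ and $o(A^J)=\operatorname{lcm}(2,\ell)$.

Finally, (3), (4) and (5) give
$$J\Delta(x)=(x\otimes1+s\otimes x)J,\qquad J\Delta(y)=(y\otimes1+st\otimes y)J,$$
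$$J\Delta(w)=(w\otimes t+1\otimes w)J.$$
Also, $J$ commutes with $s\otimes s$ and $t\otimes t$. By (3), the elements $s,t,x,y,w$ generate $A$. They are grouplike or skew-primitive in $A^J$, so $A^J$ is pointed. ∎

For $\ell=3$ the dimension is 144, and the two antipodes have orders 4 and 12.

## 4. Twisting one factor of a wreath product

In this section the field is arbitrary. Let $D$ be a Hopf algebra and let $r\ge2$. Write $v_{[i]}$ for $v\in D$ placed in the $i$-th factor of $D^{\otimes r}$, with $i$ taken modulo $r$. Form the Hopf algebra
$$W=W_r(D)=D^{\otimes r}\rtimes\langle\tau\rangle,$$
where $\tau$ is grouplike of order $r$ and $\tau v_{[i]}\tau^{-1}=v_{[i+1]}$. Its dimension is $r(\dim D)^r$.

Let $J$ be a twist for $D$ such that $\gamma=\gamma_J$ is grouplike in $D$. We regard $J$ as a twist for $W$ through the **first** factor. Define invertible linear maps $P,Q,T,T'\colon D\to D$ by
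$$P(v)=US(v),\qquad Q(v)=S(v)U^{-1},\qquad T=PQ,\qquad T'=QP.$$
Then $PT'=TP$. Since $S^2(\gamma)=\gamma$, for all $j\in\mathbb Z$ we have
$$T^j(v)=\gamma^jS^{2j}(v),\qquad T'^j(v)=S^{2j}(v)\gamma^{-j}.$$
Put
$$a(n)=\operatorname{Tr}(S_D^n),\qquad a_J(n)=\operatorname{Tr}(S_{D^J}^n),\qquad b(j)=\operatorname{Tr}(T^j)=\operatorname{Tr}(T'^j).$$

**Proposition 4.1.**

1. We have $o(W)=o(D)$ and $o(W^J)=\operatorname{lcm}(o(D),\operatorname{ord}\gamma)$.
2. For all $j\in\mathbb Z$,
$$\operatorname{Tr}(S_{W^J}^{2j})=a_J(2j)\,a(2j)^{r-1}+(r-1)\,b(j)^2\,a(2j)^{r-2},$$
where the last factor is omitted if $r=2$.
3. If $r=2$ and $n$ is odd, then $\operatorname{Tr}(S_{W^J}^n)=a_J(n)\,a(n)+b(n)$.

*Proof.* (1) The first equality is clear. By equation (2),
$$S_{W^J}^{2j}(h)=\gamma_{[1]}^j\,S_W^{2j}(h)\,\gamma_{[1]}^{-j}.\tag{6}$$
On the second factor of $D^{\otimes r}$ this map is $S_D^{2j}$. It sends $\tau$ to $\gamma_{[1]}^j\gamma_{[2]}^{-j}\tau$. So if it is the identity, then $S_D^{2j}=\mathrm{id}$ and $\gamma^j=1$. The converse is immediate from (6).

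(2) The map (6) preserves each summand $D^{\otimes r}\tau^i$, for $0\le i<r$. For $i=0$ it acts by $S_{D^J}^{2j}$ on the first factor and by $S_D^{2j}$ on the others. For $i\ne0$ it acts by $T^j$ on the first factor, by $T'^j$ on factor $1+i$, and by $S_D^{2j}$ on the others. Adding the traces gives the formula.

(3) The antipode preserves $D\otimes D$ and $(D\otimes D)\tau$. The first summand contributes $a_J(n)a(n)$. On the second,
$$S_{W^J}\big((v\otimes v')\tau\big)=U_{[1]}\,(Sv'\otimes Sv)\,\tau\,U_{[1]}^{-1}=(Pv'\otimes Qv)\tau.$$
For $n=2j+1$, the $n$-th power therefore acts by $v\otimes v'\mapsto T^jPv'\otimes T'^jQv$. A map of the form $v\otimes v'\mapsto Xv'\otimes Yv$ has trace $\operatorname{Tr}(XY)$. So this summand contributes
$$\operatorname{Tr}(T^jPT'^jQ)=\operatorname{Tr}(T^{2j+1})=b(n).\qquad∎$$

The traces for $W$ itself are the case $J=1\otimes1$, in which $a_J=a$ and $b(j)=a(2j)$.

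**Example 4.2.** Take $\ell=3$ in Section 3, and let $D\subset A$ be the Hopf subalgebra generated by $s,t,x,y$. It has dimension 24, and $J\in D\otimes D$. The element $\gamma=t$ is central in $D$, so $a(4)=a_J(4)=24$. Multiplication by $t^2$ permutes the basis $x^agy^c$ without fixed points, so $b(2)=0$. Hence $H=W_2(D)^J$ satisfies
$$\dim H=1152,\qquad o(H)=6,\qquad\operatorname{Tr}(S_H^4)=576.$$
This is already a counterexample to Question 2.

## 5. Proofs of Theorems B and C

We write $[m\mid j]$ for 1 if $m$ divides $j$, and for 0 otherwise.

**Proposition 5.1.** Let $m\ge2$ and let $M$ be a positive multiple of $m$. There are a Hopf algebra $E$ of dimension $d=(Mm(m-1))^4$ and a twist $J$ for $E$ with the following properties:

- $E^J\cong E$ and $o(E)=m$;
- $\gamma_J$ is grouplike in $E$, of order $M$;
- in the notation of Section 4 applied to $E$, we have $a(2j)=d\,[m\mid j]$ and $b(j)=d\,[M\mid j]$.

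*Proof.* Let $\omega$ be a primitive $m$-th root of unity, and put $L=M(m-1)$. Let $B$ be the generalized Taft algebra
$$c^L=1,\quad\xi^m=0,\quad c\xi=\omega\xi c,\qquad\Delta c=c\otimes c,\quad\Delta\xi=\xi\otimes1+c\otimes\xi.$$
It has the basis $c^l\xi^i$ with $0\le l<L$ and $0\le i<m$. Since $S^2(\xi)=\omega^{-1}\xi$, we have $o(B)=m$.

*Step 1: the order of $\gamma_R$.* The element $\Lambda=(\sum_lc^l)\xi^{m-1}$ is a left integral. It satisfies $\Lambda c=\omega\Lambda$ and $\Lambda\xi=0$, so $\alpha$ has order $m$.

Let $\lambda$ be the functional that takes the coefficient of the basis element $\xi^{m-1}$. Expanding $\Delta(c^l\xi^i)$ gives
$$(\lambda\otimes\mathrm{id})\Delta(h)=\lambda(h)1,\qquad(\mathrm{id}\otimes\lambda)\Delta(h)=\lambda(h)c^{m-1}.$$
So $g=c^{m-1}$, which has order $M$.

Let $D=D(B)$. By (D1), $o(D)=m$. By (D2) and Lemma 2.1, $\gamma_R=\alpha^{\pm1}g^{\pm1}$ has order $M$.

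*Step 2: a basis of $D$.* Extend each character $\chi$ of $\langle c\rangle$ to an algebra map $B\to k$ by $\chi(\xi)=0$. For $0\le n<m$, define $\eta_n\in B^*$ by $\eta_n(c^l\xi^i)=\delta_{n,i}$. Then
$$(\chi\eta_n)(c^l\xi^i)=\chi(c)^{l+i}\delta_{n,i},$$
so the elements $\chi\eta_n$ form a basis of $B^*$. By (D1),
$$c\chi=\chi c,\qquad c\eta_nc^{-1}=\omega^{-n}\eta_n,\qquad S_D^2(\eta_n)=\omega^n\eta_n.$$

The grouplike elements $\chi c^l$ form a group $\Gamma$ of order $L^2$, which contains $\gamma_R$. The elements $h\eta_n\xi^i$, with $h\in\Gamma$ and $0\le n,i<m$, form a basis of $D$. The map $S_D^2$ multiplies $h\eta_n\xi^i$ by $\omega^{n-i}$. Left multiplication by a nontrivial element of $\Gamma$ permutes this basis without fixed points. Thus, for $h\in\Gamma$ and $j\in\mathbb Z$,
$$\operatorname{Tr}\big(v\mapsto hS_D^{2j}(v)\big)=\delta_{h,1}\,L^2\sum_{n,i}\omega^{(n-i)j}=\delta_{h,1}\,[m\mid j]\dim D.\tag{7}$$

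*Step 3: the Hopf algebra $E$.* Let $E=D\otimes D^{\mathrm{cop}}$. Let $J$ be the product of the twist $R$ of the first factor and the twist $R_{21}$ of the second. By Lemma 2.1,
$$E^J=D^{\mathrm{cop}}\otimes D\cong E,\qquad\gamma_J=\gamma_R\otimes\gamma_R^{-1}.$$
Since $S_E=S_D\otimes S_D^{-1}$, the formulas for $a(2j)$ and $b(j)$ follow from (7). ∎

*Proof of Theorem B.* Take $W=W_r(E)$, which has dimension $rd^r$. Since $E^J\cong E$, we have $a_J=a$. Proposition 4.1 gives $o(W)=m$, $o(W^J)=M$ and
$$\operatorname{Tr}(S_{W^J}^{2j})=d^r\big([m\mid j]+(r-1)[M\mid j]\big).\qquad∎$$

*Proof of Theorem C.* The trace $\operatorname{Tr}(S^n)$ is a gauge invariant for $n=0$ because twisting preserves dimension. It is one for $n=1$ by [KMN], and for $n=2$ by [LR]. The cases $n=-1,-2$ follow by passing to $H^{\mathrm{cop}}$, which has antipode $S^{-1}$ and satisfies $(H^J)^{\mathrm{cop}}=(H^{\mathrm{cop}})^{J_{21}}$.

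For the converse, take $W=W_2(E)$ and put
$$\partial(i)=\operatorname{Tr}(S_W^i)-\operatorname{Tr}(S_{W^J}^i).$$
Propositions 4.1 and 5.1 give
$$\partial(2j)=a(2j)^2-b(j)^2=d^2\big([m\mid j]-[M\mid j]\big),$$
$$\partial(i)=a(2i)-b(i)=d\,\big([m\mid i]-[M\mid i]\big)\qquad(i\text{ odd}).$$

Let $|n|\ge3$. Choose $m=|n|$ if $n$ is odd, and $m=|n|/2$ if $n$ is even. In both cases $m\ge2$. For every multiple $M>|n|$ of $m$ we get $\partial(n)\ne0$.

Now let $f=\sum c_iX^i$ have degree $n\ge3$, and choose $m$ and $M$ in the same way. Then
$$\operatorname{Tr}f(S_W)-\operatorname{Tr}f(S_{W^J})=\begin{cases}c_nd&\text{if }n\text{ is odd},\\ c_nd^2&\text{if }n\equiv0\pmod4,\\ c_nd^2+c_{n/2}\,d&\text{if }n\equiv2\pmod4.\end{cases}$$
As $M$ varies, $d$ takes infinitely many values. Since $c_n\ne0$, the difference is nonzero for some $M$. ∎

## 6. Proof of Theorem D

**Part 1.** We recall the definitions from [Sh] and [NN, §5]. The pivotal cover $\mathcal C^{\mathrm{piv}}$ of a tensor category $\mathcal C$ consists of pairs $(V,\phi)$, where $\phi\colon V\to V^{**}$ is an isomorphism. A tensor equivalence $F$ induces a functor $F^{\mathrm{piv}}$ through the natural isomorphism $F(V^{**})\cong F(V)^{**}$. The regular object is $\mathbf R_H=(H,\iota\circ S^2)$, where $\iota\colon H\to H^{**}$ is the canonical linear map. Question 3 asks whether $F^{\mathrm{piv}}(\mathbf R_H)\cong\mathbf R_K$.

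A pair $(V,\phi)$ determines the automorphism $f\mapsto\phi^{-1}f^{**}\phi$ of $\operatorname{End}_{\mathcal C}(V)$. The order of this automorphism is preserved by isomorphisms in $\mathcal C^{\mathrm{piv}}$ and, by naturality, by $F^{\mathrm{piv}}$.

For $\mathbf R_H$, the automorphism sends right multiplication by $h$ to right multiplication by $S^{-2}(h)$. Its order is therefore $o(H)$. So $F^{\mathrm{piv}}(\mathbf R_H)\cong\mathbf R_K$ forces $o(H)=o(K)$. For the pair $A,A^J$ of Theorem A with $\ell\ge3$, *no* tensor equivalence preserves the regular object.

**Part 2.** Let $m\ge2$ divide each of $M_1,\dots,M_n$. By Theorem B, choose $(W_i,J_i)$ with $o(W_i)=m$ and $o(W_i^{J_i})=M_i$. Put $H=W_1\otimes\dots\otimes W_n$, and let $J_i$ act in the $i$-th factor. Then $o(H^{J_i})=M_i$.

By [CZ, Theorem 2.8], a Hopf algebra and any twist of it have braided equivalent Yetter–Drinfeld categories. By (D3), the doubles $D(H^{J_i})$ have braided equivalent module categories. By (D1), $o(D(H^{J_i}))=M_i$.

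**Part 3.** Let $\Gamma$ be a finite abelian group. Let $V=kv_1\oplus kv_2$ be a Yetter–Drinfeld $k\Gamma$-module in which $v_i$ has degree $g_i$ and character $\chi_i$. Put $q_{ij}=\chi_j(g_i)$ and $\tilde q=q_{12}q_{21}$. The *diagram* of $V$ is the triple $(q_{11},\tilde q,q_{22})$.

Suppose that the Nichols algebra $\mathfrak B(V)$ is finite-dimensional, and put $H_V=\mathfrak B(V)\#k\Gamma$. Since $S^2(v_i)=q_{ii}^{-1}v_i$,
$$o(H_V)=\operatorname{lcm}(\operatorname{ord}q_{11},\operatorname{ord}q_{22}).\tag{8}$$

For $\{i,j\}=\{1,2\}$, let $n\ge0$ be minimal with
$$(1+q_{ii}+\dots+q_{ii}^n)(1-q_{ii}^n\tilde q)=0.$$
The *reflection* $\rho_iV$ has degrees $g_i^{-1},\,g_jg_i^n$ and characters $\chi_i^{-1},\,\chi_j\chi_i^n$. Its diagram is given by
$$q_{ii}'=q_{ii},\qquad\tilde q'=\tilde q^{-1}q_{ii}^{-2n},\qquad q_{jj}'=q_{jj}\,\tilde q^{\,n}q_{ii}^{n^2}.$$

We use two published results.

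- The Nichols algebra $\mathfrak B(\rho_iV)$ is a partial dualization of $\mathfrak B(V)$. It has the same dimension, and $H_V$ and $H_{\rho_iV}$ have braided equivalent Yetter–Drinfeld categories ([HS] and [BLS, §§4–5]).
- If $\zeta$ is a primitive 12th root of unity, the diagram $(\zeta^4,\zeta^9,\zeta^8)=(-\zeta^{-2},-\zeta^3,-\zeta^2)$ has a finite-dimensional Nichols algebra. This is the type $\mathfrak{ufo}(7)$ of Heckenberger's classification [He, AA].

Realize this diagram over $\Gamma=(\mathbb Z/12)^2$. Reflect at vertex 1, where $n=2$, and then at vertex 2, where $n=1$:
$$(\zeta^4,\zeta^9,\zeta^8)\longmapsto(\zeta^4,\zeta^{-1},-1)\longmapsto(\zeta^9,\zeta,-1).$$
By (8), $o(H_V)=3$ and $o(H_{\rho_2\rho_1V})=4$. Their Drinfeld doubles are gauge equivalent by (D3), and have $o=3$ and $o=4$ by (D1).

**Part 4.** In characteristic $p$, take
$$B=k[c,\xi]/(c^{M(p-1)}-1,\ \xi^p),\qquad\Delta c=c\otimes c,\quad\Delta\xi=\xi\otimes1+c\otimes\xi.$$
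This Hopf algebra is commutative, so $o(B)=1$ and $\alpha=\varepsilon$. As in Step 1 of Proposition 5.1, the coefficient of $\xi^{p-1}$ is a right integral, and $g=c^{p-1}$ has order $M$.

By (D1), (D2) and Lemma 2.1, $o(D(B))=1$ and $\gamma_R$ has order $M$. Proposition 4.1(1), applied to $W=W_2(D(B))$ and $J=R$, gives $o(W)=1$ and $o(W^J)=M$. ∎

## 7. Remarks

**Cocycle deformations.** The dual of $H^J$ is a 2-cocycle deformation of $H^*$, and dualizing transposes the antipode. So the order of the antipode is not invariant under cocycle deformation either, and Theorems B and C hold in that setting as well.

**Coprime orders.** In characteristic zero, $o(H)=1$ is equivalent to semisimplicity, so this value is preserved by twisting. Theorem D shows that every pair of orders with a common factor occurs within a gauge equivalence class, as does the pair $(3,4)$. We have not determined which other coprime pairs occur.

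## References

[AA] N. Andruskiewitsch, I. Angiono, *On finite dimensional Nichols algebras of diagonal type*, Bull. Math. Sci. 7 (2017); arXiv:1707.08387.

[BLS] A. Barvels, S. Lentner, C. Schweigert, *Partially dualized Hopf algebras have equivalent Yetter–Drinfel'd modules*, J. Algebra 430 (2015); arXiv:1402.2214.

[CZ] H.-X. Chen, Y. Zhang, *Cocycle deformations and Brauer group isomorphisms*, arXiv preprint, May 2005.

[Dr] V. G. Drinfeld, *On almost cocommutative Hopf algebras*, Leningrad Math. J. 1 (1990).

[EG] P. Etingof, S. Gelaki, *On the quasi-exponent of finite-dimensional Hopf algebras*, Math. Res. Lett. 9 (2002); arXiv:math/0109196.

[He] I. Heckenberger, *Classification of arithmetic root systems*, Adv. Math. 220 (2009).

[HS] I. Heckenberger, H.-J. Schneider, *Yetter–Drinfeld modules over bosonizations of dually paired Hopf algebras*, Adv. Math. 244 (2013).

[KMN] Y. Kashina, S. Montgomery, S.-H. Ng, *On the trace of the antipode and higher indicators*, Israel J. Math. 188 (2012); arXiv:0910.1628.

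[KR] L. H. Kauffman, D. E. Radford, *A necessary and sufficient condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf algebra*, J. Algebra 159 (1993).

[KT] S. M. Khoroshkin, V. N. Tolstoy, *Twisting of quantum (super)algebras. Connection of Drinfeld's and Cartan–Weyl realizations for quantum affine algebras*, arXiv:hep-th/9404036.

[LR] R. G. Larson, D. E. Radford, *Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple*, J. Algebra 117 (1988); and *Semisimple cosemisimple Hopf algebras*, Amer. J. Math. 110 (1988).

[Mo] S. Montgomery, *Hopf Algebras and Their Actions on Rings*, CBMS 82, Amer. Math. Soc., 1993.

[Ne] C. Negron, *Small quantum groups associated to Belavin–Drinfeld triples*, arXiv:1701.00283.

[NN] C. Negron, S.-H. Ng, *Gauge invariants from the powers of antipodes*, Pacific J. Math. 291 (2017); arXiv:1609.00994.

[R1] D. E. Radford, *The order of the antipode of a finite dimensional Hopf algebra is finite*, Amer. J. Math. 98 (1976).

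[R2] D. E. Radford, *On the antipode of a quasitriangular Hopf algebra*, J. Algebra 151 (1992); and *Minimal quasitriangular Hopf algebras*, J. Algebra 157 (1993).

[RS] D. E. Radford, H.-J. Schneider, *On the even powers of the antipode of a finite-dimensional Hopf algebra*, J. Algebra 251 (2002).

[Sh] K. Shimizu, *The pivotal cover and Frobenius–Schur indicators*, J. Algebra 428 (2015); arXiv:1309.4539.
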